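# Blowing up straightens the double of a ribbon concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zemke's theorem that ribbon concordances induce injections on knot Floer homology. After blowing up points on the surface, the double of a ribbon concordance becomes diffeomorphic to the blown-up product. Such a blow-up does not change the cobordism map, because of a single triangle in a torus. The argument applies equally to the full knot Floer complex.

## 1. Introduction

Knots $K_0,K_1\subset S^3$ are *concordant* if they cobound a smooth annulus $C\subset[0,1]\times S^3$, with $K_i$ at height $i$. The annulus is a *ribbon concordance* from $K_0$ to $K_1$ if its height function is Morse and has no local maxima.

Gordon [Gor81] introduced this relation, with the opposite convention for its direction, and studied it through the fundamental group. His conjecture that it is a partial order was proved by Agol [Ago22]. Zemke [Zem19a] showed that knot Floer homology can only grow along a ribbon concordance. This paper gives a simpler proof of Zemke's result.

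### 1.1. Ribbon concordances and knot Floer homology

Ozsváth and Szabó [OS04a] and Rasmussen [Ras03] associate to a knot $K$ a bigraded $\mathbb F_2$-vector space $\widehat{HFK}(K)$. A concordance $C$, decorated with two arcs joining its ends, induces a map $F_C$ which preserves both gradings [Juh16, JM16].

**Theorem 1.1** (Zemke). *For every ribbon concordance $C$ from $K_0$ to $K_1$, and every such decoration, the map*
$$F_C\colon \widehat{HFK}(K_0)\to\widehat{HFK}(K_1)$$
*is injective.*

Following Zemke, we reflect $C$ in the height coordinate to get a concordance $C'$ from $K_1$ to $K_0$, and we show that the *double* $C'\circ C$ induces the identity. Our reason for this is different from his.

Let $P=(\overline{\mathbb{CP}}{}^2,E)$, where $E$ is an oriented projective line. To *blow up* a point of a surface $\Sigma$ in a 4-manifold $W$ is to form the connected sum of pairs $(W,\Sigma)\# P$.

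**Theorem 1.2.** *If the ribbon concordance $C$ has $n$ local minima, there is a diffeomorphism*
$$([0,1]\times S^3,\ C'\circ C)\ \#\ nP\ \cong\ ([0,1]\times S^3,\ [0,1]\times K_0)\ \#\ nP$$
*which is the identity on the boundary and respects the decorations.*

The double consists of the product annulus and some small spheres, joined by tubes which may link the spheres. Blowing up a point on a small sphere turns it into an exceptional sphere. Blowing that sphere down leaves a point, and a tube cannot link a point.

Blowing up does not change cobordism maps (Lemma 3.1), so Theorem 1.1 follows from Theorem 1.2.

### 1.2. Topological consequences

As observed in [Zem19a], Theorem 1.1 shows that the rank of $\widehat{HFK}(K_0)$ is at most that of $\widehat{HFK}(K_1)$ in each bigrading. Since knot Floer homology determines the Seifert genus [OS04b], it also gives $g_3(K_0)\le g_3(K_1)$.

### 1.3. The full knot Floer complex

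The same proof recovers the stronger form of Zemke's theorem, which concerns the $\mathbb Z\oplus\mathbb Z$-filtered complex $CFK^\infty$.

**Theorem 1.3** (Zemke). *For every ribbon concordance $C$ from $K_0$ to $K_1$, there is a filtered, $\mathbb F_2[U,U^{-1}]$-equivariant chain homotopy between $F_{C'}\circ F_C$ and the identity of $CFK^\infty(K_0)$.*

### 1.4. Commentary on earlier work

The use of the double, and its description by spheres and tubes, come from [Zem19a]. There, each sphere is removed by comparing two disks in $D^2\times S^2$. The comparison needs the Floer homology of the unknot in $S^1\times S^2$, the absolute grading formula for link cobordisms [Zem19c], and the nonvanishing of the maps for 2-knots [JM16].

Kang [Kan22] gave another proof, as part of a treatment of general link homology theories. His method views each tube as a moving unknot and unlinks it from the spheres. It relies on a neck-passing relation and on the behavior of cobordism maps under split union. The extensions to ribbon homology cobordisms in [DLVW22, Gut21] use a formula for surgery on loops in terms of the action of $H_1$.

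Our proof of Theorem 1.1 needs none of these inputs. Apart from the definition and functoriality of the cobordism maps, its only Floer-theoretic step is to count one embedded triangle. No gradings are computed, and no $\mathrm{Spin}^c$ structures are tracked.

Both of our ingredients have precedents. Blowing up a point on a sphere and then blowing down the sphere is Melvin's description of the Gluck twist [Mel77]. Theorem 1.2 is a relative analogue of the known fact that the sum of a ribbon 2-knot with $\mathbb{CP}^1\subset\mathbb{CP}^2$ is standard; see Hughes, Kim and Miller [HKM20]. Lemma 3.1 adds a second basepoint to the blow-up computation of Ozsváth and Szabó [OS06]. It could also be deduced from [Zem19c, Theorem 1.7], but we prove it directly. To our knowledge, the two ingredients have not previously been combined to prove Theorem 1.1.

## 2. Background on link cobordisms and blow-ups

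A *multi-based link* is an oriented link with basepoints of two types, $w$ and $z$, which alternate along each component and both occur on each component. A multi-based link $\mathbb L$ in a 3-manifold $Y$ has a link Floer homology group $\widehat{HFL}(Y,\mathbb L)$ [OS08]. For a doubly based knot in $S^3$ this is $\widehat{HFK}$. In particular, the doubly based unknot $\mathbb O$ has
$$\widehat{HFL}(S^3,\mathbb O)\cong\mathbb F_2 .$$
The empty manifold is assigned $\mathbb F_2$, and a disjoint union of 3-manifolds is assigned the tensor product.

**Definition 2.1.** A *decorated link cobordism* is an oriented cobordism of pairs $(W,\Sigma)$ between multi-based links, together with a properly embedded 1-manifold in $\Sigma$, the *dividing set*. The dividing set cuts each boundary link into arcs containing one basepoint each. It separates $\Sigma$ into a part $\Sigma_w$ containing the $w$ basepoints and a part $\Sigma_z$ containing the $z$ basepoints.

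For a concordance, $\Sigma_w$ is a strip running from one end to the other. We give $C'$ the reflection of the decoration on $C$, and we omit decorations from the notation.

A decorated link cobordism induces a map $F_{W,\Sigma}$ on $\widehat{HFL}$. We use the construction of [Zem19b], summed over all $\mathrm{Spin}^c$ structures. It agrees with that of [Juh16] by [JZ20, Theorem 1.4]. We need the following properties, which are Theorems A and B of [Zem19b] together with the definitions of the maps for products and handles given there.

**(F-1)** The map depends only on the diffeomorphism type of the decorated cobordism relative to its boundary. In particular, isotoping the dividing set does not change it. Products induce the identity, and compositions induce compositions. Adding a disjoint product cobordism tensors the map with the identity.

**(F-2)** Let $(B^4,D)$ be the standard ball pair, with one dividing arc on $D$. This is the 0-handle cobordism from $\emptyset$ to $(S^3,\mathbb O)$, and its map sends $1$ to the generator.

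**(F-3)** The map for a 2-handle attached along a framed knot $\kappa$ in the link complement counts holomorphic triangles. We need only the following genus one case. Let $(T,\alpha,\beta,w,z)$ be a diagram for a knot $K$. Suppose that $\kappa$ is the core of the $\beta$-solid torus and that $\gamma\subset T$ is its framing curve, meeting $\beta$ in one point $\Theta$. Suppose also that the part of $K$ in this solid torus is a pushed-in arc of $T\setminus(\beta\cup\gamma)$. If no nonzero periodic domain misses both $w$ and $z$, then the map is
$$\mathbf x\longmapsto\sum_{\mathbf y\in\alpha\cap\gamma}\ \sum_{\substack{\psi\in\pi_2(\mathbf x,\Theta,\mathbf y),\ \mu(\psi)=0\\ n_w(\psi)=n_z(\psi)=0}}\#\mathcal M(\psi)\cdot\mathbf y .$$

A decorated surface is blown up at a point off its dividing set, and keeps the same dividing set. We will use the following description of $\overline{\mathbb{CP}}{}^2$ twice.

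**(P)** The complement of an open round ball in an affine chart of $\overline{\mathbb{CP}}{}^2$ is a disk bundle of Euler number $-1$ over the line at infinity. Its fibers are what remains of the lines through the center of the ball.

Finally, a *1-handle* for a surface in a 4-manifold is an embedded $[0,1]\times D^2$ which meets the surface exactly in its *feet* $\{0,1\}\times D^2$. *Tubing* along the handle replaces the feet by $[0,1]\times\partial D^2$. All our handles are compatible with orientations, and corners are smoothed without comment.

## 3. Proof of Theorem 1.1

Write $W_0=[0,1]\times S^3$ and $Z=[0,1]\times K_0$. We begin with the topology.

*Proof of Theorem 1.2.* By the usual normal form for surfaces [KSS82], we may isotope $C$, relative to its boundary, to a movie with three stages:

- **(M-1)** Circles $U_1,\dots,U_n$ are born. They bound flat disks $d_i$ in disjoint 3-balls away from $K_0$.
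- **(M-2)** Disjoint bands are attached to $K_0\cup U_1\cup\dots\cup U_n$.
- **(M-3)** The resulting knot is isotoped to $K_1$.

Since $C$ is an annulus, there are $n$ bands, and they connect the $n+1$ circles in the pattern of a tree. Number the circles and bands so that the band $B_i$ joins $U_i$ either to $K_0$ or to some $U_j$ with $j<i$. Slide the bands off the arc $J=K_0\cap\Sigma_w$. By moving any twisting of the strip $\Sigma_w$ into (M-3), we may assume that it is vertical during the first two stages.

In the double, (M-3) cancels against its reflection, decoration included. Hence $C'\circ C$ is obtained from $Z\cup S_1\cup\dots\cup S_n$ by tubing along $h_1,\dots,h_n$, where
$$S_i=\partial\big([\tfrac14,\tfrac34]\times d_i\big),\qquad h_i=[\tfrac13,\tfrac23]\times B_i .$$
Its decoration is $\Sigma_w=[0,1]\times J$. Each $S_i$ is unknotted in a 4-ball $V_i$, and these balls are disjoint from each other and from $Z$. The handles may pass through the balls. Everything we do below takes place away from $\Sigma_w$ and $\partial W_0$.

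*Step 1: blow up.* Blow up one point on each $S_i$, away from the handles, and ignore the handles for the moment. As $S_i$ is unknotted, $(V_i,S_i)$ is the sum of $V_i$ with the standard pair $(S^4,S^2)$, taken away from $S^2$. Since
$$(S^4,S^2)\# P\cong P,$$
the blow-up of $(V_i,S_i)$ is diffeomorphic, relative to $\partial V_i$, to $(V_i\#\overline{\mathbb{CP}}{}^2,E_i)$. Here $E_i$ is a line lying entirely in the new summand. Apply these $n$ diffeomorphisms simultaneously, carrying the handles along.

Let $W_k$ be the sum of $W_0$ with copies of $\overline{\mathbb{CP}}{}^2$ inside $V_1,\dots,V_k$. Say that a pair has *type $k$* if it is obtained from
$$(W_k,\ Z\cup E_1\cup\dots\cup E_k)$$
by tubing along disjoint handles $h_1,\dots,h_k$, where $h_i$ joins $E_i$ either to $Z\setminus\Sigma_w$ or to some $E_j$ with $j<i$. We have shown that $(W_0,C'\circ C)\# nP$ has type $n$. The only pair of type $0$ is $(W_0,Z)$.

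*Step 2: blow down.* It remains to show that a pair of type $k\geq1$ is a blow-up of a pair of type $k-1$.

Only $h_k$ has a foot on $E_k$. So a thin tubular neighborhood $N$ of $E_k$ meets $h_k$ in a collar of that foot, and misses $Z$, the other lines and the other handles. By (P), the $k$th punctured $\overline{\mathbb{CP}}{}^2$ summand is also a tubular neighborhood of $E_k$. By uniqueness of tubular neighborhoods, we may take this summand to be $N$.

The 3-sphere $\partial N$ meets the tubed surface in a single circle, which is unknotted because it bounds the disk $h_k\cap\partial N$. Cut along $\partial N$, and cap both sides with standard ball pairs. This expresses our pair as the connected sum of two pairs:

- the manifold $\overline{\mathbb{CP}}{}^2$, containing $E_k$ with a finger pushed out along the part of $h_k$ inside $N$;
- the manifold $W_{k-1}$, containing a surface of type $k-1$ with a finger pushed out along the rest of $h_k$.

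Retracting a finger is an isotopy. Thus the first pair is $P$ and the second has type $k-1$. ∎

*Proof of Theorem 1.1.* Lemma 3.1 below says that blowing up does not change the cobordism map. Together with (F-1) and Theorem 1.2, this gives
$$F_{C'}\circ F_C=F_{W_0,\,C'\circ C}=F_{(W_0,\,C'\circ C)\# nP}=F_{(W_0,Z)\# nP}=F_{W_0,Z}=\mathrm{id}.$$
Hence $F_C$ is injective. ∎

**Lemma 3.1.** *Let $(W,\Sigma)$ be a decorated link cobordism, with $\Sigma$ connected and with nonempty dividing set. Then*
$$F_{(W,\Sigma)\# P}=F_{W,\Sigma}.$$

*Proof.* The blow-up replaces a standard ball pair $(B^4,D)$ by the complement $(X,\Delta)$ of a standard ball pair in $P$. Push a finger of the dividing set into $D$, and likewise into $\Delta$, so that each disk contains one dividing arc. Both pieces are now cobordisms from $\emptyset$ to $(S^3,\mathbb O)$. If $G$ is the map of their common complement, then (F-1) gives
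$$F_{W,\Sigma}=G\circ(\mathrm{id}\otimes F_{B^4,D}),\qquad F_{(W,\Sigma)\# P}=G\circ(\mathrm{id}\otimes F_{X,\Delta}). \tag{1}$$
By (F-2), it suffices to show that $F_{X,\Delta}(1)$ is the generator of $\widehat{HFL}(S^3,\mathbb O)\cong\mathbb F_2$.

By (P), applied to a ball centered on $E$, the manifold $X$ is a disk bundle over $S^2$ and $\Delta$ is a fiber. Split $S^2$ into two hemispheres. This writes $(X,\Delta)$ as the 0-handle $(B^4,D)$, followed by a 2-handle attached along a $(-1)$-framed meridian $\kappa$ of $\mathbb O$.

Let $T$ be the boundary of a tubular neighborhood of the unknot $\kappa$. On $T$, let $\alpha$ be the Seifert longitude of $\kappa$, let $\beta$ be its meridian, and let $\gamma$ be its framing curve. Draw these as straight lines in general position. Any two of them meet once, and together they cut $T$ into a hexagon and two triangles. Put $w$ in the hexagon and $z$ in one of the triangles, directly across $\alpha$ from each other, as in Figure 3.1.

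```
               α
   +-----------+-----------+
   |     w       \         |
   |               \    ψ  |
   |               γ \     |
   |                   \   |
   |                     \ |
 β +                       + β
   | \                     |
   |   \                   |
   |     \ γ               |
   |       \               |
   |     z   \             |
   +-----------+-----------+
               α
```

**Figure 3.1. The triple for the blow-up.** Opposite sides of the square are identified. The triangle $\psi$ is the only region without a basepoint.

The vertical circle through $w$ and $z$ is a meridian of $\kappa$, so it represents $\mathbb O$. Its short arc between the basepoints misses $\beta\cup\gamma$, and we push it into the $\beta$-solid torus. Its long arc misses $\alpha$, and we push it into the other solid torus. Any domain missing $w$ and $z$ is a multiple of $\psi$, and no nonzero multiple of $\psi$ is periodic. So (F-3) applies.

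The corners of $\psi$ are the three points $\alpha\cap\beta$, $\beta\cap\gamma$ and $\alpha\cap\gamma$, and $\psi$ is the only class of triangles missing the basepoints. It is embedded, so it has index zero, and it has exactly one holomorphic representative by the Riemann mapping theorem. The 2-handle map therefore sends generator to generator. ∎

**Remark 3.2.** The two small triangles are positively oriented for exactly one of the framings $\pm1$. That framing is $-1$, as in the blow-up formula of [OS06]. The reader need not check this convention: changing the sign only reverses the orientation of the projective plane, and the proof of Theorem 1.2 works for either orientation.

## 4. Extension to the full complex

The complex $\mathcal{CFL}^-$ is free over $\mathbb F_2[u,v]$, with the same generators as the hat complex. Holomorphic curves may now cover the basepoints, and are weighted by $u^{n_w}v^{n_z}$. For the unknot, $\mathcal{CFL}^-(S^3,\mathbb O)=\mathbb F_2[u,v]$ with zero differential.

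In this setting, [Zem19b] defines an equivariant chain map $F_{W,\Sigma,\mathfrak s}$ for each $\mathfrak s\in\mathrm{Spin}^c(W)$. Properties (F-1) and (F-2) hold up to equivariant chain homotopy. We only glue along 3-spheres, so $\mathrm{Spin}^c$ structures glue uniquely and the composition law has a single term. In (F-3), one counts with weights all index zero triangles representing $\mathfrak s$.

Let $\mathfrak t$ be the $\mathrm{Spin}^c$ structure on $X$ represented by $\psi$, extended over $\overline{\mathbb{CP}}{}^2$.

**Lemma 4.1.** *Under the hypotheses of Lemma 3.1, for every $\mathfrak s\in\mathrm{Spin}^c(W)$ we have*
$$F_{(W,\Sigma)\# P,\ \mathfrak s\#\mathfrak t}\simeq F_{W,\Sigma,\mathfrak s}$$
*as maps on $\mathcal{CFL}^-$.*

*Proof.* Two triangle classes with the same corners represent the same $\mathrm{Spin}^c$ structure exactly when they differ by a sum of doubly periodic domains. In Figure 3.1, all doubly periodic domains are multiples of $[T]$. So the classes representing $\mathfrak t$ are $\psi+k[T]$, of index $2k$. Only $\psi$ is counted, and its weight is $1$. Hence $F_{X,\Delta,\mathfrak t}(1)=1$, and the factorization (1) finishes the proof. ∎

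*Proof of Theorem 1.3.* Each side of Theorem 1.2 carries a $\mathrm{Spin}^c$ structure $\mathfrak t_n$ which restricts to $\mathfrak t$ on every summand $P$. It is determined by the condition that its Chern class takes the value $\langle c_1(\mathfrak t),[E]\rangle$ on each of the $n$ oriented lines.

The diffeomorphism of Theorem 1.2 matches the homology classes of these lines. Indeed, $S_i$ is null-homologous, so its blow-up represents the class of the $i$th line on the left. Step 1 takes this sphere to $E_i$, and Step 2 makes $[E_i]$ the class of the $i$th line on the right. So the diffeomorphism preserves $\mathfrak t_n$, and Lemma 4.1 gives
$$F_{C'}\circ F_C\simeq F_{(W_0,\,C'\circ C)\# nP,\ \mathfrak t_n}\simeq F_{(W_0,Z)\# nP,\ \mathfrak t_n}\simeq\mathrm{id}$$
on $\mathcal{CFL}^-(S^3,K_0)$.

To obtain $CFK^\infty(K_0)$, one inverts $u$ and $v$, takes the summand of Alexander grading zero, sets $U=uv$, and filters by the exponents of $u$ and $v$. Our homotopy is defined over $\mathbb F_2[u,v]$, so it is filtered and $U$-equivariant. The differential and the concordance maps preserve the Alexander grading, so we may replace the homotopy by its component of Alexander degree zero. It then restricts to the required homotopy on $CFK^\infty(K_0)$. ∎

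## References

[Ago22] I. Agol, *Ribbon concordance of knots is a partial ordering*, Comm. Amer. Math. Soc. 2 (2022).

[DLVW22] A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, *Ribbon homology cobordisms*, Adv. Math. 408 (2022). arXiv:1904.09721.

[Gor81] C. McA. Gordon, *Ribbon concordance of knots in the 3-sphere*, Math. Ann. 257 (1981).

[Gut21] G. Guth, *Ribbon homology cobordisms and link Floer homology*, arXiv:2111.09925.

[HKM20] M. Hughes, S. Kim and M. Miller, *Isotopies of surfaces in 4-manifolds via banded unlink diagrams*, Geom. Topol. 24 (2020). arXiv:1804.09169.

[JM16] A. Juhász and M. Marengon, *Concordance maps in knot Floer homology*, Geom. Topol. 20 (2016).

[Juh16] A. Juhász, *Cobordisms of sutured manifolds and the functoriality of link Floer homology*, Adv. Math. 299 (2016). arXiv:0910.4382.

[JZ20] A. Juhász and I. Zemke, *Contact handles, duality, and sutured Floer homology*, Geom. Topol. 24 (2020).

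[Kan22] S. Kang, *Link homology theories and ribbon concordances*, Quantum Topol. 13 (2022). arXiv:1909.06969.

[KSS82] A. Kawauchi, T. Shibuya and S. Suzuki, *Descriptions on surfaces in four-space, I: Normal forms*, Math. Sem. Notes Kobe Univ. 10 (1982).

[Mel77] P. Melvin, *Blowing up and down in 4-manifolds*, Ph.D. thesis, University of California, Berkeley, 1977.

[OS04a] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[OS04b] P. Ozsváth and Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).

[OS06] P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006).

[OS08] P. Ozsváth and Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).

[Ras03] J. Rasmussen, *Floer homology and knot complements*, Ph.D. thesis, Harvard University, 2003.

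[Zem19a] I. Zemke, *Knot Floer homology obstructs ribbon concordance*, Ann. of Math. 190 (2019). arXiv:1902.04050.

[Zem19b] I. Zemke, *Link cobordisms and functoriality in link Floer homology*, J. Topol. 12 (2019). arXiv:1610.05207.

[Zem19c] I. Zemke, *Link cobordisms and absolute gradings on link Floer homology*, Quantum Topol. 10 (2019). arXiv:1701.03454.
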